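\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\Ass}{Ass}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Supp}{Supp}
\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\mm}{\mathfrak m}
\newcommand{\pp}{\mathfrak p}
\newcommand{\qq}{\mathfrak q}
\newcommand{\cc}{\mathfrak c}
\newcommand{\Hc}{\mathcal H}
\newcommand{\Ic}{\mathcal I}
\newcommand{\Kc}{\mathcal K}
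\newcommand{\Oc}{\mathcal O}
\newcommand{\Rc}{\mathcal R}
\newcommand{\Tc}{\mathcal T}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}

\begin{document}

\title[Growth of symbolic powers]{Growth of the regularity and generating degrees of symbolic powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $I$ be a homogeneous ideal in a polynomial ring in $r$ variables. If $I$ is monomial, then the maximal generating degree $\omega(I^{(n)})$ and the regularity $\reg I^{(n)}$ of its symbolic powers grow linearly in $n$. Recent examples of prime ideals have growth $n^e$ with $e$ about $2r/3$, while the known upper bound is $e\le 2^r$. We show that the largest exponent is exponential in $r$: over every field and for every $m$, there is a homogeneous prime ideal $P$ in $3m+114$ variables such that $\omega(P^{(n)})$ grows at least like $n^{3^m}$. We also find the exact exponent over $\CC$ in five variables, the first case of nonlinear growth. There $\reg I^{(n)}=O(n^3)$ for all $I$, and this order is attained by a prime ideal. The upper bound comes from a general estimate in terms of the locus where the symbolic Rees algebra is not noetherian.
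\end{abstract}

\maketitle

\section{Introduction}

Let $R=k[x_1,\ldots,x_r]$ be a standard graded polynomial ring over a field $k$, and let $I$ be a nonzero proper homogeneous ideal. We are concerned with the symbolic powers
\[
I^{(n)}=\bigcap_{\pp\in\Min(I)}I^nR_\pp\cap R,
\]
and with the rate at which their maximal generating degree $\omega(I^{(n)})$ and their regularity $\reg I^{(n)}$ can grow with $n$.

For ordinary powers, both invariants are eventually linear, by Cutkosky--Herzog--Trung \cite{CHT} and Kodiyalam \cite{K}. Herzog, Hoa and Trung \cite{HHT} asked whether $\reg I^{(n)}/n$ converges, or is at least bounded, and they proved boundedness when $\dim R/I\le 2$. For monomial ideals, Dung, Hien, Nguyen and Trung \cite[Theorem 1.3]{DHNT} showed that
\begin{equation}\label{eq_limits}
\lim_{n\to\infty}\frac{\omega(I^{(n)})}{n}=\lim_{n\to\infty}\frac{\reg I^{(n)}}{n}<\infty,
\end{equation}
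and computed the limit from a polyhedron. H\`a, Nguyen and Nguyen \cite[Theorem 3.4]{HNN} extended \eqref{eq_limits} to all ideals whose symbolic Rees algebra $\Rc_s(I)=\bigoplus_{n\ge0}I^{(n)}$ is noetherian. Further cases of convergence, including Chardin's observation for $\dim R/I\le2$, are surveyed in \cite[Section 1.3]{HT}.

It is now known that a linear bound fails in general. H\`a and Trung \cite[Theorem 1.4]{HT} found a prime ideal in five variables for which both invariants equal $\frac43n^2+O(n)$. Hoang and Tam \cite[Theorem 1.6]{HoT} constructed primes in $3m$ variables with growth $n^{2m-2}$. They introduced the number
\[
\alpha(r)=\sup_P\ \limsup_{n\to\infty}\frac{\log\reg P^{(n)}}{\log n},
\]
where $P$ runs through the nonzero homogeneous primes of $R$, and proved for algebraically closed $k$ and $r\ge 6$ that
\begin{equation}\label{eq_known}
2\lfloor r/3\rfloor-2\le\alpha(r)\le 2^r;
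\end{equation}
see \cite[Proposition 3.3]{HoT}. To know what replaces \eqref{eq_limits} for arbitrary ideals, one has to answer the following questions.

\begin{quest}\label{q_five}
What is the fastest possible growth of $\reg I^{(n)}$ in five variables?
\end{quest}

\begin{quest}\label{q_alpha}
Is $\alpha(r)$ linear in $r$, exponential in $r$, or in between?
\end{quest}

We answer Question \ref{q_five} over $\CC$ and Question \ref{q_alpha} over every field. Our upper bounds are stated in terms of
\[
\kappa(I)=\sup\{\dim R/\pp\mid \pp\in\operatorname{Spec}R,\ \Rc_s(I)\otimes_RR_\pp\text{ is not noetherian}\}.
\]
One always has $\kappa(I)\le r-3$ and $\kappa(I)<\dim R/I$ (Remark \ref{rem_kappa}). If $\Rc_s(I)$ is noetherian, for instance if $I$ is monomial, then $\kappa(I)=-\infty$.

\begin{thm}[Theorem \ref{thm_upper}]\label{main_upper}
Let $I$ be a nonzero proper homogeneous ideal of $R$, where $r\ge2$.
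\begin{enumerate}[\quad\rm(1)]
\item If $\kappa(I)\le1$, then $\omega(I^{(n)})/n$ and $\reg I^{(n)}/n$ have the same finite upper limit. If $\kappa(I)\le0$, then \eqref{eq_limits} holds.
\item If $\kappa(I)=2$, then $\reg I^{(n)}=O(n^{r-2})$.
\item In all cases, $\reg I^{(n)}=O(n^{2^{r-2}})$.
\end{enumerate}
\end{thm}

Parts (1) and (3) are obtained by adapting the methods of \cite{HHT,CEL} and by applying \cite{CS}. The main point is (2), which gives $\reg I^{(n)}=O(n^3)$ in five variables. This bound is sharp.

\begin{thm}[Theorem \ref{thm_cubic}]\label{main_cubic}
There is a homogeneous prime ideal $P$ of height two in a polynomial ring in five variables over $\CC$ such that both $\omega(P^{(n)})$ and $\reg P^{(n)}$ have order exactly $n^3$.
\end{thm}

The prime $P$ describes a very general pencil of $25$-tuples of points in the plane. The curves of degree $5n+1$ with multiplicity $n$ at such points form a net, and we show that this net moves with degree of order $n^3$.

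Our last main result raises the lower bound in \eqref{eq_known} from linear to exponential.

\begin{thm}[Theorem \ref{thm_exp}]\label{main_exp}
Let $k$ be any field and $m\ge0$. There is a homogeneous prime ideal $P$ of height $11$ in a polynomial ring in $3m+114$ variables over $k$ such that
\[
\reg P^{(n)}\ge\omega(P^{(n)})\ge\left\lfloor\frac{n-3}{5}\right\rfloor^{3^m}\quad\text{for all }n\ge8.
\]
\end{thm}

Since adjoining variables changes neither invariant, the three theorems give

\begin{cor}
We have $\alpha(r)=1$ for $r\le4$, and $\alpha(5)\le3$ with equality for $k=\CC$. For every field and all $r\ge2$,
\[
3^{\lfloor r/3\rfloor-38}\le\alpha(r)\le2^{r-2}.
\]
The same holds if $\alpha(r)$ is defined with $\omega$ instead of $\reg$, or with all nonzero proper homogeneous ideals instead of primes.
\end{cor}

Thus $\log\alpha(r)$ has order exactly $r$. We do not determine the base of the exponential, which lies between $3^{1/3}$ and $2$, and we have not tried to optimize the constant $114$.

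The proof of Theorem \ref{main_exp} places a whole sequence of ideals of Mayr--Meyer type \cite{MM} inside the symbolic powers of one prime. For the sequence we follow the idea of Yap \cite{Y}, who squares a degree at the cost of two variables; our version cubes it at the cost of three. For the passage to symbolic powers we use line bundles of infinite order on plane cubics, an idea which goes back to Rees \cite{Re} and also underlies the primes of \cite{HT,HoT}, together with a substitution from Nagata's counterexample to Hilbert's fourteenth problem \cite{Na,Mu}.

The paper is arranged as follows. Section \ref{sect_prelim} collects background and approximates $\Rc_s(I)$ by a noetherian subalgebra. Theorem \ref{main_upper} is proved in Section \ref{sect_upper} and Theorem \ref{main_cubic} in Section \ref{sect_five}. Section \ref{sect_exp}, which is independent of these two sections, contains the proof of Theorem \ref{main_exp}.

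\section{Preliminaries}\label{sect_prelim}

Constants implied by the symbol $O$ may depend on the ideal, but not on the exponent of the power. We write $\mm$ for the graded maximal ideal of $R$.

\subsection{Regularity}
For a finitely generated graded $R$-module $M$, we have
\[
\omega(M)\le\reg M=\sup\{i+j\mid H^i_\mm(M)_j\ne0\}.
\]
The first fact below is the basic observation of \cite{CHT,K}. It follows by taking the strands of a finite bigraded free resolution.

\begin{fact}\label{fact_linear}
Let $\bigoplus_nM_n$ be a finitely generated bigraded $R[y_1,\ldots,y_s]$-module, where $y_i$ maps $M_n$ to $M_{n+n_i}$, with $n_i\ge1$, and raises degrees by $d_i\ge 0$. Then $\reg M_n\le n\max_i(d_i/n_i)+O(1)$.
\end{fact}

\begin{fact}[Caviglia--Sbarra \cite{CS}]\label{fact_CS}
If $r\ge2$, then $\reg J\le(2\omega(J))^{2^{r-2}}$ for every nonzero proper homogeneous ideal $J$ of $R$.
\end{fact}

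\begin{fact}[Cutkosky--Ein--Lazarsfeld {\cite[Theorem 3.2]{CEL}}]\label{fact_CEL}
Let $k$ be algebraically closed and let $\Kc$ be a nonzero ideal sheaf on $\PP^{r-1}$. On the blowup of $\Kc$, let $H$ be the pullback of a hyperplane and write $\Kc\Oc=\Oc(-E)$. Then $\reg(\Kc^q)/q$ converges to the least real number $s$ such that $sH-E$ is nef.
\end{fact}

\subsection{Generating degrees without a grading}
Let $A$ be a polynomial ring over a field and $W\subseteq A^q$ a submodule. We let $\omega(W)$ be the least $d\ge0$ such that $W$ is generated by vectors whose entries have degree at most $d$. For nonzero homogeneous ideals this is the previous notion. The following properties are immediate.

\begin{rem}\label{rem_omega}
\begin{enumerate}[\quad\rm(i)]
\item Extending the ground field does not change $\omega(W)$.
\item If $W'$ is the image of $W$ under a matrix with entries in the ground field, then $\omega(W')\le\omega(W)$.
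\item Adjoin some blocks of variables to $A$, and let $\cc$ be an ideal which is homogeneous in each block. Regard a multigraded component $W$ of $\cc$ as a submodule of the free $A$-module on the monomials of that multidegree. Then $\omega(W)\le\omega(\cc)$.
\end{enumerate}
\end{rem}

\subsection{The non-noetherian locus}
\begin{rem}\label{rem_kappa}
If $\pp\in\Min(I)$ or $\pp\not\supseteq I$, then $I^{(n)}R_\pp=I^nR_\pp$. If $\pp\notin\Min(I)$ has height at most two, then the ideals $I^{(n)}R_\pp$ are the powers of a principal ideal. Hence $\kappa(I)<\dim R/I$ and $\kappa(I)\le r-3$.
\end{rem}

\begin{lem}\label{lem_approx}
There are homogeneous ideals $J_n\subseteq I^{(n)}$, a form $f$ lying in no minimal prime of $I$, and an integer $c\ge1$ such that:
\begin{enumerate}[\quad\rm(i)]
\item $\bigoplus_nJ_n$ is a finitely generated $R$-subalgebra of $\Rc_s(I)$;
\item $\dim I^{(n)}/J_n\le\kappa(I)$ for all $n$;
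\item $I^{(n)}=J_n:f^{cn}$ for all $n$.
\end{enumerate}
\end{lem}

\begin{proof}
For $m\ge1$, let $\bigoplus J_n$ be the subalgebra generated by $I^{(1)},\ldots,I^{(m)}$. Then $J_{n+1}\subseteq J_n$, and $G=\bigoplus J_n/J_{n+1}$ is a finitely generated $R$-algebra. So $\Ass_RG$ is finite, and hence so is $\bigcup_n\Ass R/J_n$. Since $I^n\subseteq J_n\subseteq I^{(n)}$, we have $\Ass(I^{(n)}/J_n)=\Ass(R/J_n)\setminus\Min(I)$. Therefore
\[
S_m=\bigcup_n\Supp(I^{(n)}/J_n)
\]
is closed, is defined by a homogeneous ideal, and contains no minimal prime of $I$. It consists of the primes at which $\Rc_s(I)$ is not generated in degrees at most $m$. The sets $S_m$ decrease, so for large $m$ they equal the non-noetherian locus. Such an $m$ gives (i) and (ii).

Choose a form $f$ vanishing on $S_m$ and lying in no minimal prime of $I$ (take $f=1$ if $S_m=\emptyset$). Then $I^{(n)}=J_n:f^\infty$. Some power $f^c$ kills the $f$-power torsion of the noetherian ring $G$. Thus $f^c(I^{(n)}\cap J_i)\subseteq J_{i+1}$ for $i<n$, which gives (iii).
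\end{proof}

\section{Upper bounds for the regularity}\label{sect_upper}

The main result of this section is

\begin{thm}\label{thm_upper}
Let $I$ be a nonzero proper homogeneous ideal of $R$, where $r\ge2$.
\begin{enumerate}[\quad\rm(1)]
\item If $\kappa(I)\le1$, then $\limsup\omega(I^{(n)})/n=\limsup\reg I^{(n)}/n<\infty$. If $\kappa(I)\le0$, then both sequences converge.
\item If $\kappa(I)=2$, then $\reg I^{(n)}=O(n^{r-2})$.
\item In all cases, $\reg I^{(n)}=O(n^{2^{r-2}})$.
\end{enumerate}
\end{thm}

If $I$ is $\mm$-primary, then $I^{(n)}=I^n$ and the theorem follows from \cite{CHT,K}. So we assume that it is not. Then
\begin{equation}\label{eq_sat}
H^0_\mm(I^{(n)})=H^1_\mm(I^{(n)})=0.
\end{equation}
Fix $J_n,f,c$ as in Lemma \ref{lem_approx}, and put $e=\deg f$. We will use only that lemma, \eqref{eq_sat}, and the fact that $f$ is regular on $R/I^{(n)}$. These persist after extending the field, so we may take $k$ algebraically closed.

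\begin{proof}[Proof of parts {\rm(1)} and {\rm(3)}]
By finite generation there is $l\ge1$ with $J_{n+l}=J_lJ_n$ for all $n\ge l$. Suppose that $\kappa(I)\le1$. Let $m$ be a positive multiple of $l$, and write $n=qm+j$ with $m\le j<2m$. The ideal $M=(I^{(m)})^qI^{(j)}$ lies between $J_n$ and $I^{(n)}$, so $H^i_\mm(M)\to H^i_\mm(I^{(n)})$ is onto for $i\ge2$. By \eqref{eq_sat} and Fact \ref{fact_linear}, $\reg I^{(n)}\le\reg M\le q\,\omega(I^{(m)})+O(1)$. Hence
\begin{equation}\label{eq_rho}
\rho:=\limsup_{n\to\infty}\frac{\reg I^{(n)}}{n}\le\frac{\omega(I^{(m)})}{m}\quad\text{whenever }l\mid m.
\end{equation}
As $\omega\le\reg$, the two upper limits are finite and equal.

Now suppose that $\kappa(I)\le0$. Choose $j$ with $l\le j<2l$ such that $\sigma=\liminf\omega(I^{(n)})/n$ is attained along a sequence of integers $n=ql+j$. Let $\Kc$ and $\Kc'$ be the sheaves of $I^{(l)}$ and $I^{(j)}$. Then $I^{(ql)}$ and $I^{(ql+j)}$ have sheaves $\Kc^q$ and $\Kc^q\Kc'$. On the blowup of $\Kc\Kc'$, write $\Kc\Oc=\Oc(-E)$ and $\Kc'\Oc=\Oc(-E')$. The divisors $\omega(I^{(ql+j)})H-qE-E'$ are base point free, so in the limit $l\sigma H-E$ is nef. It is then nef on the blowup of $\Kc$ as well. By \eqref{eq_rho}, \eqref{eq_sat} and Fact \ref{fact_CEL}, we get $\rho\le\lim_q\reg(\Kc^q)/(ql)\le\sigma$. This proves (1).

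For (3), apply Fact \ref{fact_CS} to the ideals $J_n$ and $J_n+(f^{cn})$, which are generated in degrees $O(n)$, and use the exact sequence
\[
0\to(R/I^{(n)})(-cne)\to R/J_n\to R/(J_n+(f^{cn}))\to0.\qedhere
\]
\end{proof}

For part (2) we cut by the hypersurface $f=0$, which contains the non-noetherian locus, instead of a general hyperplane.

\begin{proof}[Proof of part {\rm(2)}]
Here $e\ge1$. Fact \ref{fact_linear} applies to $\bigoplus J_n$ and to its ideal $\bigoplus(J_n\cap(f))=f\bigoplus(J_n:f)$. By the usual exact sequences, there is $t_0=O(n)$ such that $t_0-e$ exceeds the regularities of $J_n$, of $J_n+(f)$ and of $N=(J_n:f)/J_n$.

Put $T=I^{(n)}/J_n$. Let $\Tc$, $\overline\Tc$, $\mathcal N$ be the sheaves on $\PP^{r-1}$ of $T$, $T/fT$, $N$. Their supports have dimension at most one, and there is an exact sequence
\[
0\to\mathcal N(-e)\to\Tc(-e)\xrightarrow{\ f\ }\Tc\to\overline\Tc\to0.
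\]
The polynomial $\chi(\Tc(t))$ is nondecreasing, and $\chi(\mathcal N(t_0-e))=\dim_kN_{t_0-e}\ge0$. Therefore $\chi(\overline\Tc(t_0))\ge0$. Since $I^{(n)}\cap(f)=fI^{(n)}$, the module $T/fT$ embeds in $R/(J_n+(f))$. Consequently
\[
h^1(\overline\Tc(t_0))\le h^0(\overline\Tc(t_0))\le\dim_k\bigl(R/(J_n+(f))\bigr)_{t_0}\le\dim_k(R/(f))_{t_0}=O(n^{r-2}).
\]
Under a general linear projection to $\PP^1$, the direct image of $\overline\Tc$ is a sum of line bundles and a torsion sheaf. So $h^1(\overline\Tc(t))$ decreases strictly until it vanishes, and $H^1(\overline\Tc(t))=0$ for all $t\ge t_1$, where $t_1=O(n^{r-2})$.

Each $f^iT/f^{i+1}T$ is a quotient of $(T/fT)(-ie)$, and $f^{cn}T=0$. As $H^1$ is right exact on sheaves of dimension at most one, $H^2_\mm(T)_t=H^1(\Tc(t))=0$ for $t\ge t_1+cne$. Also $H^i_\mm(T)=0$ for $i>2$. The conclusion follows from \eqref{eq_sat} and the sequence $0\to J_n\to I^{(n)}\to T\to0$.
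\end{proof}

\section{Prime ideals in five variables}\label{sect_five}

In this section $k=\CC$, and ``very general'' means outside a countable union of proper closed subsets. Let $G_0\in\CC[x]$ be monic of degree $25$, and let $G_1,G_2,G_3\in\CC[x]$ have degree at most $24$. If $G_0$ and $G_1$ are coprime, then
\[
\pp=(G_0+tG_1,\ y-G_2-tG_3)\subseteq\CC[t,x,y]
\]
is a prime of height two with $\pp\cap\CC[t]=0$. Let $P\subseteq\CC[s,t,x,y,z]$ be the bihomogeneous prime ideal of the closure of $V(\pp)$ in $\PP^1\times\PP^2$.

\begin{thm}\label{thm_cubic}
For very general $G_0,\ldots,G_3$, there are $c_1,c_2>0$ such that
\[
c_1n^3\le\omega(P^{(n)})\le\reg P^{(n)}\le c_2n^3\quad\text{for all }n\ge1.
\]
\end{thm}

The upper bound follows from Theorem \ref{thm_upper} and Remark \ref{rem_kappa}. For the lower bound, let $\Hc$ be the Hilbert scheme of subschemes of length $25$ in $\PP^2$, which is a smooth irreducible projective variety \cite{Fo}. For $\Xi\in\Hc$, put
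\[
V_n(\Xi)=H^0(\PP^2,\Ic_\Xi^n(5n+1)).
\]
Over the open set of local complete intersections, the sheaves $\Oc/\Ic_\Xi^n$ form a flat family of length $25\binom{n+1}2$, and
\begin{equation}\label{eq_three}
\binom{5n+3}{2}-25\binom{n+1}{2}=3.
\end{equation}
Hence the local complete intersections with $\dim V_n(\Xi)=3$ form an open set $U_n\subseteq\Hc$, on which $V_n$ defines a morphism to a Grassmannian. We test this morphism on a curve that does not depend on $n$.

Let $f=y^2-x^3+h(x,y)$, where $h$ is a general quintic form, and let $C\subseteq\PP^2$ be the corresponding quintic. By Bertini's theorem its only singularity is the cusp at the origin. So $C$ is irreducible, and its normalization $\Gamma$ has genus $5$. Let $p\in\Gamma$ lie over the cusp, and let $H$ be the class of a line on $\Gamma$. Given a set $Z$ of $18$ points of $\Gamma\setminus\{p\}$ and a point $q\in\Gamma$, consider the divisor classes of degree $5$
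\[
M_j(q)=H+j(5H-6p-Z-q),\qquad j\ge1.
\]

\begin{lem}\label{lem_theta}
Let $Z$ be very general. Then $h^0(M_j(q))=1$ and $h^0(M_j(q)-2p)=0$ for all $j\ge1$ and $q\in\Gamma$. The sets $Q_j=\{q\mid h^0(M_j(q)-p)>0\}$ are pairwise disjoint, and $|Q_j|=5j^2$.
\end{lem}

\begin{proof}
We use standard properties of the theta divisor $\Theta$ of $\Gamma$, for which see \cite{ACGH}: it is ample and normal, and has degree $5$ on an Abel--Jacobi curve. Let
\[
\Theta_j=\{N\in\Pic^0\Gamma\mid h^0(H+jN-p)>0\}.
\]
This is the preimage of a translate of $\Theta$ under multiplication by $j$, which is \'etale. So $\Theta_j$ is normal, and it is connected because it is ample. Hence it is irreducible. Its numerical class is $j^2\Theta$, so $\Theta_i\cap\Theta_j$ has codimension two for $i\ne j$. The loci where the classes $H+jN-2p$ and $K_\Gamma-H-jN$ are effective also have codimension two, as these classes have degree $3$.

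The curve $q\mapsto 5H-6p-Z-q$ is a very general translate of a fixed curve in $\Pic^0\Gamma$. By Kleiman's transversality theorem \cite{Kl}, it avoids all these loci of codimension two and meets each $\Theta_j$ transversally. The lemma now follows from Riemann--Roch.
\end{proof}

Fix such a $Z$, and put $\Gamma^\circ=\Gamma\setminus(Z\cup\{p\})$.

\begin{lem}\label{lem_test}
There is a morphism $\Xi\colon\Gamma\to\Hc$ such that for all $n\ge1$ and $q\in\Gamma^\circ$:
\begin{enumerate}[\quad\rm(i)]
\item $\Xi(q)\in U_n$;
\item all elements of $V_n(\Xi(q))$ are divisible by $f$ if and only if $q\in Q_1\cup\cdots\cup Q_{n-1}$.
\end{enumerate}
\end{lem}

\begin{proof}
\textsf{Step 1:} We define an ideal of colength $6$ at the cusp. Give $x,y$ the weights $2,3$, and put $X=x^3$, $Y=y^2$, $F=Y-X$. If $g$ has weighted order at least $6n$, then its parts of weight $6n$ and $6n+1$ have the form $g^0$ and $x^2y\,g^1$, where $g^0\in\CC[X,Y]_n$ and $g^1\in\CC[X,Y]_{n-1}$. A monomial lies in $(x^3,y^2)^n$ exactly when its weight is at least $6n$ and differs from $6n+1$.

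Let $\phi$ be the automorphism $x\mapsto x-ay$, $y\mapsto y-b(x-ay)^2$, where $a,b\in\CC$, and let $\qq=\phi^{-1}((x^3,y^2))$. Then $g\in\qq^n$ if and only if $g$ has weighted order at least $6n$ and
\[
\partial g:=g^1-\theta(g^0)=0,\qquad\text{where }\theta=3a\,\partial_X+2b\,\partial_Y.
\]
The numbers $\eta=\theta(X)$ and $\epsilon=\theta(F)$ can be prescribed arbitrarily; we choose them in Step 3. For $q\in\Gamma^\circ$, let $\Xi(q)=V(\qq)\cup Z\cup\{q\}$. This is a local complete intersection of length $25$, and $\Xi$ extends to $\Gamma$ because $\Hc$ is projective.

\textsf{Step 2:} Fix $q\in\Gamma^\circ$. Let $B_n$ be the space of forms of degree $5n+1$ having weighted order at least $6n$ at the cusp and multiplicity at least $n$ at each point of $Z\cup\{q\}$. It does not depend on $\eta,\epsilon$, and $V_n(\Xi(q))$ is the kernel of $\partial\colon B_n\to\CC[X,Y]_{n-1}$. Since $B_n$ is defined by $25\binom{n+1}2-n$ linear conditions, \eqref{eq_three} gives $\dim B_n\ge n+3$. On the other hand, $\dim B_0=3$, and restriction to $\Gamma$ gives exact sequences
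\[
0\to B_{j-1}\xrightarrow{\ f\ }B_j\to H^0(M_j(q))\qquad(j\ge1).
\]
By Lemma \ref{lem_theta}, it follows that $\dim B_j=j+3$ and that some $g_j\in B_j$ maps to a generator of $H^0(M_j(q))$. With $g_0=1$, a basis of $B_n$ in affine coordinates is
\[
f^nx,\quad f^ny,\quad f^{n-j}g_j\quad(0\le j\le n).
\]
Let $u_j$ and $v_j$ be the values of $g_j^0$ and $g_j^1$ at $X=Y=1$. In a suitable parameter $\tau$ at $p$ we have $x=\tau^2$ and $y=\tau^3+O(\tau^7)$, so $g_j=u_j\tau^{6j}+v_j\tau^{6j+1}+\cdots$ on $\Gamma$. Thus $u_0=1$, and for $j\ge1$ we have $u_j=0$ if and only if $q\in Q_j$. Moreover $(u_j,v_j)\ne(0,0)$ by Lemma \ref{lem_theta}.

\textsf{Step 3:} We have $\partial(f^nx)=\partial(f^ny)=0$. Since $f^0=F$ and $f^1=0$,
\[
w_j:=\partial(f^{n-j}g_j)=F^{n-j}\partial g_j-(n-j)\epsilon F^{n-j-1}g_j^0.
\]
Use the monomials in $X,F$ as a basis of $\CC[X,Y]_{n-1}$. The matrix of $w_0,\ldots,w_{n-1}$ is triangular, and so is that of $w_1,\ldots,w_n$ when $\epsilon=0$. We obtain
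\begin{align}
\det(w_0,\ldots,w_{n-1})&=\pm\, n!\,\epsilon^nu_1\cdots u_{n-1},\label{eq_det1}\\
\det(w_1,\ldots,w_n)|_{\epsilon=0}&=\pm\prod_{j=1}^n(v_j-j\eta u_j).\label{eq_det2}
\end{align}
By \eqref{eq_det2}, $\det(w_1,\ldots,w_n)$ is a nonzero polynomial in $\eta,\epsilon$. Choose $\eta$ and $\epsilon\ne0$ such that its value is nonzero for every $n$ and for each of the countably many points $q\in\Gamma^\circ\cap\bigcup_jQ_j$.

If $q\notin Q_1\cup\cdots\cup Q_{n-1}$, then $w_0,\ldots,w_{n-1}$ is a basis by \eqref{eq_det1}. So $\partial$ is onto, and some element of its kernel involves $g_n$, hence is not divisible by $f$. If $q\in Q_1\cup\cdots\cup Q_{n-1}$, then $\partial$ is onto by our choice, while $w_0,\ldots,w_{n-1}$ are dependent. So the three-dimensional kernel of $\partial$ is contained in $fB_{n-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_cubic}]
By Lemma \ref{lem_test}, $U_n\ne\emptyset$. The Pl\"ucker coordinates of $V_n$ give a rational map from $\Hc$ to a projective space. Let $D_n$ be the class of the linear system without fixed components that defines this map.

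\textsf{Step 1:} We bound $\deg\Xi^*D_n$ from below. Take $q_0\in\Gamma^\circ$ outside $Q_1\cup\cdots\cup Q_{n-1}$. By Lemma \ref{lem_test}, there are linear functionals $\lambda_1,\lambda_2,\lambda_3$ on the forms of degree $5n+1$ which are independent on $V_n(\Xi(q_0))$, and such that $\lambda_1$ kills all multiples of $f$. The member of the linear system given by $\lambda_1\wedge\lambda_2\wedge\lambda_3$ misses $\Xi(q_0)$, and contains $\Xi(q)$ for all $q\in\Gamma^\circ\cap(Q_1\cup\cdots\cup Q_{n-1})$. Therefore
\begin{equation}\label{eq_count}
\deg\Xi^*D_n\ge5\sum_{j<n}j^2-19.
\end{equation}

\textsf{Step 2:} The ideals $(G(x),y-G'(x))$, where $G$ is monic of degree $25$ and $G'$ is any polynomial of degree at most $24$, form an open subset $\mathbb A^{50}$ of $\Hc$. Write the Pl\"ucker coordinates of $V_n$ as polynomials on $\mathbb A^{50}$ without common factor, and let $\delta_n$ be their maximal degree. By \eqref{eq_count}, $\delta_n>0$ for large $n$.

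Fix an effective divisor $E$ on $\Hc$ such that the $50$ coordinate functions are sections of $\Oc(E)$. The Pl\"ucker polynomials are sections of $\Oc(\delta_nE)$, so both $D_n$ and $\delta_nE-D_n$ are effective classes. Thus $D_n/\delta_n$ lies in $\mathcal E\cap(E-\mathcal E)$, where $\mathcal E\subseteq N^1(\Hc)_{\mathbb R}$ is the pseudoeffective cone. This set is compact, because $\mathcal E$ is a closed convex cone containing no line. Hence $\deg\Xi^*D_n=O(\delta_n)$, and \eqref{eq_count} yields $c>0$ with $\delta_n\ge cn^3$ for large $n$.

\textsf{Step 3:} The map $t\mapsto(G_0+tG_1,G_2+tG_3)$ parametrizes a very general line in $\mathbb A^{50}$. For every $n$, this line meets $U_n$, and the Pl\"ucker polynomials restrict to polynomials in $t$ without common factor and of maximal degree $\delta_n$. At the generic point of the line, $V_n$ is the space of polynomials of degree at most $5n+1$ in $\pp^n\CC(t)[x,y]$.

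A bihomogeneous form lies in $P^{(n)}$ if and only if it lies in $\pp^n\CC(t)[x,y]$ after setting $s=z=1$. So this space is spanned over $\CC(t)$ by dehomogenized minimal generators of $P^{(n)}$, multiplied by monomials in $x,y$. It therefore has a basis whose three elements have degree at most $\omega(P^{(n)})$ in $t$. Taking $3\times3$ minors gives $\delta_n\le3\omega(P^{(n)})$, and the theorem follows.
\end{proof}

\section{Prime ideals with exponentially large growth exponent}\label{sect_exp}

In this section $k$ is arbitrary. The main result is

\begin{thm}\label{thm_exp}
For every $m\ge0$, there is a homogeneous prime $P$ of height $11$ in a polynomial ring in $3m+114$ variables over $k$ such that $\omega(P^{(N)})\ge n^{3^m}$ whenever $n\ge1$ and $N\ge5n+3$.
\end{thm}

Let $A$ be a polynomial ring over $k$. We call a sequence of ideals of $A$ \emph{elementary} if it has the form
\begin{equation}\label{eq_colon}
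\cc_n=(f_1,f_2):(\psi_0+a^n\psi_1+b^n\psi_2),\qquad n\ge1,
\end{equation}
for fixed elements $a,b,f_1,f_2,\psi_0,\psi_1,\psi_2\in A$. Theorem \ref{thm_exp} is the combination of the next two propositions.

\begin{prop}\label{prop_colon}
For every $m\ge0$, there is an elementary sequence in $3m+7$ variables with $\omega(\cc_n)\ge n^{3^m}$ for all $n\ge1$.
\end{prop}

\begin{prop}\label{prop_transfer}
For every elementary sequence in $s$ variables, there is a homogeneous prime $P$ of height $11$ in $s+107$ variables such that $\omega(P^{(N)})\ge\omega(\cc_n)$ whenever $n\ge1$ and $N\ge5n+3$.
\end{prop}

\subsection{Colon ideals with large generating degree}
A \emph{system} $\Sigma$ consists of a polynomial ring $A$, a free $A$-module with a finite basis whose elements are called \emph{states}, and finitely many \emph{rules}
\begin{equation}\label{eq_rule}
\alpha\mu^Ne\sim\beta\nu^Ne'.
\end{equation}
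Here $e,e'$ are states, $\alpha,\beta,\mu,\nu$ are monomials with $\mu,\nu$ coprime, and $N$ is a parameter. A \emph{term} is a monomial times a state. For an integer $N\ge1$, let $\Sigma(N)$ be the graph on the terms in which $\gamma\alpha\mu^Ne$ is joined to $\gamma\beta\nu^Ne'$, for every rule and every monomial $\gamma$.

We derive two systems from $\Sigma$. To get $\Sigma'$, adjoin three variables $a,b,c$ to $A$. Then, for each rule \eqref{eq_rule}, add a new state $f$ and replace the rule by
\[
\alpha e\sim a^{2N}f,\qquad a\mu^Nf\sim b\nu^Nf,\qquad ab^Nf\sim ca^Nf,\qquad a^Nc^Nf\sim\beta e'.
\]
To get $\Sigma^*$, adjoin two variables $a,b$ and proceed in the same way with
\[
\alpha e\sim a^Nf,\qquad a\mu f\sim b\nu f,\qquad b^Nf\sim\beta e'.
\]
In both cases the new variables are shared by all rules, while each rule of $\Sigma$ has its own new state.

\begin{lem}\label{lem_cube}
Let $\vartheta$ be a term of $\Sigma$. The terms that are connected to $\vartheta$ in $\Sigma'(N)$ and whose state belongs to $\Sigma$ are exactly the terms connected to $\vartheta$ in $\Sigma(N^3)$. The same holds with $\Sigma^*(N)$ and $\Sigma(N)$ in place of $\Sigma'(N)$ and $\Sigma(N^3)$.
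\end{lem}

\begin{proof}
For $0\le i<N$, applying the second rule $N$ times and the third rule once connects
\[
\mu^{N^2}a^{2N-i}c^if,\qquad \nu^{N^2}a^{N-i}b^Nc^if,\qquad \nu^{N^2}a^{2N-i-1}c^{i+1}f.
\]
Hence $\mu^{N^3}a^{2N}f$ is connected to $\nu^{N^3}a^Nc^Nf$. So the ends of each edge of $\Sigma(N^3)$ are connected in $\Sigma'(N)$.

Conversely, follow a path in $\Sigma'(N)$ from a term of $\Sigma$ until it next reaches a state of $\Sigma$. Its first edge leads to $\gamma a^{2N}f$ or $\gamma a^Nc^Nf$, for some new state $f$ and some monomial $\gamma\in A$. The second and third rules preserve the degree in $a,b,c$. So the path leaves the state $f$ from a term $\gamma'a^{2N}f$ or $\gamma'a^Nc^Nf$ with $\gamma'\in A$, and ends at a term of $\Sigma$. These two rules also preserve the Laurent monomial obtained by the substitution
\[
a\mapsto1,\qquad b\mapsto(\mu/\nu)^N,\qquad c\mapsto(\mu/\nu)^{N^2}.
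\]
If the path leaves by the rule by which it entered, then $\gamma=\gamma'$ and the path is closed. Otherwise, after reversing the path if necessary, we have $\gamma=\gamma'(\mu/\nu)^{N^3}$. As $\mu,\nu$ are coprime, $\gamma=\gamma_0\mu^{N^3}$ and $\gamma'=\gamma_0\nu^{N^3}$ for a monomial $\gamma_0$. So the ends $\gamma\alpha e$ and $\gamma'\beta e'$ are adjacent in $\Sigma(N^3)$. This proves the first assertion.

For $\Sigma^*$, applying the second rule $N$ times connects $\mu^Na^Nf$ to $\nu^Nb^Nf$. The converse follows as above, using the degree in $a,b$ and the substitution $a\mapsto1$, $b\mapsto\mu/\nu$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_colon}]
Let $\Sigma_0$ be the system over $k[w]$ with states $e_0,e_1$ and the single rule $w^Ne_0\sim e_1$. Put $\Sigma_{i+1}=\Sigma_i'$ and $\Sigma=\Sigma_m^*$. The ring $A$ of $\Sigma$ has $3m+3$ variables; let $a,b$ be the last two. Put $M=n^{3^m}$. By Lemma \ref{lem_cube}, $w^Me_0$ is connected to $e_1$ in $\Sigma(n)$. For $i<M$, the component of $w^ie_0$ contains no other term with state $e_0$ or $e_1$.

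Let $\Phi$ be the matrix whose columns are $e_0$, $e_1$ and the differences of the two sides of the rules of $\Sigma$ at $N=n$. By the definition of $\Sigma_m^*$, we have $\Phi=\Phi_0+a^n\Phi_1+b^n\Phi_2$, with $\Phi_0,\Phi_1,\Phi_2$ independent of $n$. Let $\mathfrak b\subseteq A$ be the projection of $\ker\Phi$ to the coordinate of the column $e_0$. Then $w^M\in\mathfrak b$.

For $i<M$, consider the $k$-linear functional which adds up the coefficients of the terms in the component of $w^ie_0$. It kills all multiples of the columns other than $e_0$, and it sends $ge_0$ to the coefficient of $w^i$ in $g$. So $w^i$ occurs in no element of $\mathfrak b$. Setting all variables except $w$ equal to zero therefore maps $\mathfrak b$ onto $(w^M)$. Hence $\omega(\ker\Phi)\ge\omega(\mathfrak b)\ge M$.

It remains to encode $\ker\Phi$ in a colon ideal. Index the rows of $\Phi$ by $0\le i\le d$ and its columns by $0\le j\le l$. In $A[\sigma_1,\sigma_2,\tau_1,\tau_2]$, put
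\[
\psi=\sum_{i,j}(\Phi)_{ij}\,\sigma_1^i\sigma_2^{d-i}\tau_1^j\tau_2^{l-j},\qquad
\cc_n=(\tau_1^{l+1},\tau_2^{l+1}):\psi.
\]
This is an elementary sequence. For $g\in A^{l+1}$ we have
\[
\psi\sum_jg_j\tau_1^{l-j}\tau_2^j\equiv(\tau_1\tau_2)^l\sum_i(\Phi g)_i\,\sigma_1^i\sigma_2^{d-i}\pmod{(\tau_1^{l+1},\tau_2^{l+1})}.
\]
The ideal $\cc_n$ is homogeneous in $\sigma$ and in $\tau$, and the congruence shows that its component of bidegree $(0,l)$ is $\ker\Phi$. By Remark \ref{rem_omega}(iii), $\omega(\cc_n)\ge M$.
\end{proof}

\subsection{From degree conditions to a prime ideal}
Let $A$ be a polynomial ring over a field, and let $T=(T_1,\ldots,T_q)$ be further variables. For $j=1,\ldots,h$, let $\Lambda_j$ be a $q\times d_j$ matrix over $A$. For $g\in A[T]$, let $\deg_jg$ be the degree of $g(T+\Lambda_j\xi_j)$ in a vector $\xi_j$ of $d_j$ new variables. For $N\ge1$ and $\ba\in\NN^h$, put
\[
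W(N,\ba)=\{g\in A[T]_N\mid\deg_jg\le a_j\text{ for all }j\}.
\]
We regard it as a submodule of the free $A$-module on the monomials of degree $N$ in $T$. The substitution in the next proof is the one from Nagata's construction \cite{Na,Mu}.

\begin{lem}\label{lem_nagata}
There is a prime $\pp$ of height $q$ in a polynomial ring in $q+h+\sum_jd_j$ variables over $A$ such that $\omega(\pp^{(N)})\ge\omega(W(N,\ba))$ for all $N$ and $\ba$.
\end{lem}

\begin{proof}
Let $S=A[T,U_1,\ldots,U_h,z_1,\ldots,z_h]$, where $U_j$ is a vector of $d_j$ variables. In $S'=S[(z_1\cdots z_h)^{-1}]$, consider the vector
\[
L=T+\sum_j\Lambda_jU_j/z_j.
\]
Then $S'=A[z^{\pm1},U,L]$. So $\pp=(L)\cap S$ is a prime of height $q$, and $\pp^{(N)}=(L)^N\cap S$.

Grade $S'$ by $\ZZ\times\ZZ^h$, giving $A$, $T$, $U_j$, $z_j$ the degrees $(0,0)$, $(1,0)$, $(1,\be_j)$, $(0,\be_j)$, respectively. The entries of $L$ have degree $(1,0)$. The ideal $(L)^N$ vanishes in first degree less than $N$, and its elements of degree $(N,\ba)$ are the products $z^{\ba}g(L)$ with $g\in A[T]_N$. Such a product lies in $S$ if and only if $g(T+\sum_i\Lambda_i\xi_i)$ has degree at most $a_j$ in $\xi_j$ for each $j$. The translation $T\mapsto T+\sum_{i\ne j}\Lambda_i\xi_i$ does not affect the degree in $\xi_j$, so this condition means that $g\in W(N,\ba)$. Hence the specialization $U=0$, $z=1$ maps $(\pp^{(N)})_{(N,\ba)}$ onto $W(N,\ba)$.

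Choose multihomogeneous generators of $\pp^{(N)}$ of total degree at most $\omega(\pp^{(N)})$. Every element of degree $(N,\ba)$ is an $A[z]$-linear combination of generators of degrees $(N,\ba')$ with $\ba'\le\ba$. These specialize into $W(N,\ba')\subseteq W(N,\ba)$, so their specializations generate $W(N,\ba)$.
\end{proof}

\subsection{A configuration of points in the plane}
To produce the powers $a^n,b^n$ in \eqref{eq_colon}, we need vanishing conditions that single out the binary forms $u^n$ and $v^n$. We work over $K=k(\lambda)$, where $\lambda$ is an indeterminate.

Choose lines $\ell_1,\ldots,\ell_{10}$ in $\PP^2_K$, no three of them concurrent. Put
\[
C=\ell_1\cup\cdots\cup\ell_4,\quad C'=\ell_1\cup\ell_2\cup\ell_3,\quad C''=\ell_1\cup\ell_2\cup\ell_4,\quad o=\ell_1\cap\ell_2.
\]
Let $Z=C\cap(\ell_5\cup\cdots\cup\ell_8)$, a set of $16$ points. Let $B'$ and $B''$ be the sets of six points in which $\ell_9\cup\ell_{10}$ meets $C'$ and $C''$. Fix $p\in Z\cap\ell_3$ and $q\in Z\cap\ell_4$.

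Let $\tau$ be a coordinate on $\ell_3$ taking the values $0,\infty$ at the two nodes of $C'$ on $\ell_3$. For a further point $p'\in\ell_3$, the bundle $\Oc_{C'}(j(p-p'))$ is trivial exactly when $(\tau(p)/\tau(p'))^j=1$. Taking $\tau(p')=\lambda^i\tau(p)$ with $i$ large, we obtain $p'\in\ell_3$, on none of the other lines, such that $\Oc_{C'}(p-p')$ has infinite order. Likewise, choose $q'\in\ell_4$, on none of the other lines, such that $\Oc_{C''}(q-q')$ has infinite order. We fix a coordinate vector for each of the points.

Let $E_n$ be the space of polynomials $g=\sum_{i+j=n}g_{ij}u^iv^j$, where $g_{ij}\in K[x_0,x_1,x_2]$ is a form of degree $4n+2$ with multiplicity
\[
\ge n\ \text{ on }Z\setminus\{p,q\},\qquad \ge i\ \text{ at }p\text{ and }q',\qquad \ge j\ \text{ at }p'\text{ and }q.
\]
Let $E_n'$ and $E_n''$ be the subspaces where all $g_{ij}$ vanish on $B'$ and on $B''$, respectively.

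\begin{lem}\label{lem_points}
The evaluation $g\mapsto g(o;u,v)$ maps $E'_n$ onto $Ku^n$ and $E''_n$ onto $Kv^n$.
\end{lem}

\begin{proof}
By symmetry it suffices to treat $E_n'$. For $g\in E_n'$, the restriction of $g_{ij}$ to $C'$ is a section of
\[
\Oc_{C'}(4n+2)\bigl(-n(Z\cap C')-B'+jp-jp'\bigr)\cong\Oc_{C'}(j(p-p')).
\]
This bundle has degree zero on each component of the connected curve $C'$, so a nonzero section would trivialize it. Hence $g_{ij}(o)=0$ for $j\ge1$, and the image lies in $Ku^n$.

Put $Z'=(Z\setminus\{q\})\cup\{q'\}$ and $\mathcal M_i=\Oc_C(4i+2)(-iZ')$. This bundle has degree $2$ on each line of $C$. Since the dualizing sheaf of $C$ is $\Oc_C(1)$, duality gives $H^1(\mathcal M_i)=0$. The exact sequences
\[
0\to\Ic_{Z'}^{i-1}(4i-2)\to\Ic_{Z'}^i(4i+2)\to\mathcal M_i\to0\qquad(i\ge1)
\]
show by induction that $H^1(\Ic_{Z'}^i(4i+2))=0$ for $i\ge0$. So every section of $\mathcal M_n$ lifts to $\Ic_{Z'}^n(4n+2)$.

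Now $\mathcal M_n|_{C'}\cong\Oc_{C'}(B')$ has a section vanishing exactly on $B'$. It extends to $C$, since a section of degree $2$ on $\ell_4$ can take arbitrary values at the three points of $\ell_4\cap C'$. If $g_{n0}$ is a lift of the extension, then $g_{n0}u^n\in E_n'$ and $g_{n0}(o)\ne0$.
\end{proof}

We can now give the

\begin{proof}[Proof of Proposition \ref{prop_transfer}]
Let $\cc_n$ be as in \eqref{eq_colon}. Extend the scalars of $A$ to $K$; this does not change $\omega(\cc_n)$.

\textsf{Step 1:} We choose the data for Lemma \ref{lem_nagata}. Let $T$ consist of $11$ variables, divided into the blocks
\[
(x_0,x_1,x_2),\qquad(u,v),\qquad(y_0,\ldots,y_4),\qquad(t).
\]
Points of the plane are regarded as vectors in the first block. Let $\be_u,\be_v$ and $\be_0,\ldots,\be_4$ be the unit vectors of the second and third blocks, and put
\[
\boldsymbol\psi=\psi_0\be_0+\psi_1\be_1+\psi_2\be_2+f_1\be_3+f_2\be_4.
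\]
The matrices $\Lambda_j$, listed by their columns, and the bounds $a_j$ are as follows.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|l|c}
&\Lambda_j&a_j\\ \hline
\text{(a)}&(\zeta)\text{ for }\zeta\in Z\setminus\{p,q\}&3n+2\\
\text{(b)}&(p,\be_u),\ (q',\be_u),\ (p',\be_v),\ (q,\be_v)&4n+2\\
\text{(c)}&(\zeta,\be_1,\be_2)\text{ for }\zeta\in B'&4n+2\\
\text{(d)}&(\zeta,\be_0)\text{ for }\zeta\in B''&4n+2\\
\text{(e)}&(o,\ \be_u+a\be_v,\ \be_1-\be_0),\quad(o,\ \be_u+b\be_v,\ \be_2-\be_0)&5n+2\\
\text{(f)}&(o,\ \be_u+\be_v,\ \boldsymbol\psi)&5n+2
\end{array}
\]
There are $33$ matrices with $61$ columns in all, and they do not depend on $n$. So Lemma \ref{lem_nagata} gives a single prime $\pp$, of height $11$ in $s+105$ variables over $K$.

\textsf{Step 2:} We show that $\omega(\pp^{(N)})\ge\omega(\cc_n)$ for $N\ge5n+3$. Each column lies in one block, so $W(N,\ba)$ is multigraded by the four blocks. Let $W$ be its component of multidegree $(4n+2,n,1,N-5n-3)$. A polynomial of this multidegree has the form
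\[
g=t^{N-5n-3}\sum_{i=0}^4y_i\,g_i(x_0,x_1,x_2;u,v).
\]
A ternary form of degree $d$ with multiplicity $e$ at $\zeta$ has degree $d-e$ in the direction $\zeta$, as one sees by making $\zeta$ a coordinate point. Hence conditions (a) and (b) say that all $g_i$ lie in $E_n\otimes_KA$. Given this, (c) says that $g_1,g_2\in E_n'\otimes_KA$, and (d) says that $g_0\in E_n''\otimes_KA$. By Lemma \ref{lem_points}, we can then write
\[
g_0(o;u,v)=X_0v^n,\qquad g_1(o;u,v)=X_1u^n,\qquad g_2(o;u,v)=X_2u^n,
\]
where $X_i=g_i(o;1,1)$ for $0\le i\le4$. By the same lemma, every $(X_0,\ldots,X_4)\in A^5$ arises from some $g$ satisfying (a)--(d).

For a matrix in (e) or (f), the bound $5n+2$ says that $\sum y_ig_i$ vanishes when the three columns are substituted for the first three blocks. So these conditions read
\[
X_1=a^nX_0,\qquad X_2=b^nX_0,\qquad \psi_0X_0+\psi_1X_1+\psi_2X_2+f_1X_3+f_2X_4=0.
\]
Therefore $g\mapsto X_0$ maps $W$ onto $\cc_n$. Both this map and the projection $W(N,\ba)\to W$ are given by matrices over $K$. By Lemma \ref{lem_nagata} and Remark \ref{rem_omega}(ii),
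\[
\omega(\pp^{(N)})\ge\omega(W(N,\ba))\ge\omega(W)\ge\omega(\cc_n).
\]

\textsf{Step 3:} Contract $\pp$ to the polynomial ring in the same variables over $k[\lambda]$, and homogenize with one more variable. We obtain a homogeneous prime $P$ of height $11$ in $s+107$ variables over $k$. Symbolic powers commute with dehomogenization and localization. So the dehomogenized minimal generators of $P^{(N)}$ generate $\pp^{(N)}$, and $\omega(P^{(N)})\ge\omega(\pp^{(N)})$. This completes the proof of the proposition, and hence of Theorem \ref{thm_exp}.
\end{proof}

Our results leave the following open.

\begin{quest}
Does $\alpha(r)^{1/r}$ tend to $3^{1/3}$? Is the exponent $r-2$ in Theorem \ref{thm_upper}(2) attained for every $r\ge6$? Does \eqref{eq_limits} hold whenever $\kappa(I)=1$?
\end{quest}

\end{document}
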